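\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{The hyperplane bisection problem}
\newtheorem*{conjecture}{The Langerman conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb R\mathrm P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hyperplane bisections via a converse to the test map scheme]{Bisections by hyperplane arrangements via a converse to the test map scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

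\begin{abstract}
The hyperplane bisection problem asks for the largest number $m(d,k)$ of masses in $\R^d$ that can always be bisected by the chessboard coloring of $k$ hyperplanes. Langerman conjectured that $m(d,k)=dk$. This holds if $d$ is a power of two, and fails for two planes in $\R^3$.

We prove that the configuration space/test map scheme for this problem loses no information, for all $d,k\ge2$ and without a metastable range hypothesis: $m(d,k)$ \emph{equals} the $\Z/2$-index of the space of colorings. The proof converts an arbitrary odd map into masses, one coordinate at a time.

We then bound the index by means of the Adams spectral sequence. This shows that in \emph{every} dimension other than a power of two the conjecture fails by a margin linear in $k$. We also obtain the exact values $m(2^t+1,k)=2^tk+1$, which completes the solution of the problem in dimensions at most five. In particular, $k$ planes in $\R^3$ can bisect any $2k+1$ masses, and in general no more.
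\end{abstract}

\maketitle

\section{Introduction}

\subsection{The hyperplane bisection problem}

A \emph{mass} is a Borel probability measure on $\R^d$ that vanishes on every hyperplane. The Gr\"unbaum--Hadwiger--Ramos problem \cite{Gr,Ra} asks when $k$ hyperplanes can cut each of $j$ masses into $2^k$ equal parts. Ramos conjectured that this is possible whenever there are at least as many parameters as equations. Blagojevi\'c, Frick, Haase and Ziegler \cite{BFHZ} confirmed several cases by relative equivariant obstruction theory. Counterexamples were found in 2026 by Sober\'on \cite{So} and Frick \cite{Fr}.

One of the $2^k-1$ equations for each mass involves all the hyperplanes. It says that the two color classes of the chessboard coloring of the arrangement have equal measure. If it holds, the arrangement \emph{bisects} the mass.

\begin{problem}
Determine the largest number $j=m(d,k)$ such that any $j$ masses in $\R^d$ are simultaneously bisected by an arrangement of at most $k$ affine hyperplanes.
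\end{problem}

The Ham Sandwich theorem gives $m(d,1)=d$, and necklace splitting gives $m(1,k)=k$. Masses concentrated near points in general position show that $m(d,k)\le dk$. The counterpart of Ramos' conjecture is due to Langerman; see \cite{BPS} and \cite[Conj.\,2.3.1]{RS}.

\begin{conjecture}
$m(d,k)=dk$ for all $d\ge1$ and $k\ge1$.
\end{conjecture}

Barba, Pilz and Schnider \cite{BPS} proved the case $d=k=2$, and Hubard and Karasev \cite{HK} proved all cases in which $d$ is a power of two. Throughout the paper we write
\[
b:=2^{\lfloor\log_2d\rfloor}.
\]
Then $m(d,k)\ge bk$ follows by projection. Using the framework of \cite{BFHZ}, Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{BDKK} improved this to $bk+d-b$ for odd $k$. In the other direction, Hubard and Sober\'on \cite[Thm.\,4.2]{HS} showed with the help of a computer that $m(3,2)<6$. We know of no published upper bound below $dk$ for $k\ge3$.

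\subsection{The test map scheme and its converse}

The chessboard colorings by at most $k$ hyperplanes form a compact polyhedron $X_{d,k}$ of dimension $dk$. Exchanging the colors is a free involution. A map that commutes with the involutions is called \emph{odd}, and $\ind X_{d,k}$ is the least $n$ for which there is an odd map $X_{d,k}\to S^n$. A collection of $j$ masses without a bisection yields an odd map to $S^{j-1}$. Hence
\begin{equation}\label{eq:scheme}
m(d,k)\ \ge\ \ind X_{d,k}.
\end{equation}

When an odd map does exist, the scheme says nothing about masses. Maps that come from masses are very special: they are linear in the coloring, and they depend on functions of $d$ rather than $dk$ variables. Moreover, the index can be far below $dk$, so there need not be a small zero set that could be removed by local cancellations. Our approach has three ingredients.
\begin{itemize}
\item We replace the coordinates of an odd map by measures one at a time. In each step only the sign of that coordinate on the zero set of the others has to be reproduced.
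\item After a small perturbation, the exact place where a hyperplane crosses a short arc encodes the whole arrangement on that zero set. A signed measure on the arcs can read this code. The idea goes back to Kolmogorov's superposition theorem \cite{Ko}. Cut positions also carry information in the hardness proof for consensus halving \cite{FG}.
\item The space $X_{d,k}$ has only about $k/2$ strata, and on each of them the $2b$-th power of the characteristic class vanishes. This forces the stable Euler class into an Adams filtration that grows linearly with $k$.
\end{itemize}

\subsection{Statement of the main results}

\begin{theorem}\label{th:complete}
Let $d\ge2$ and $k\ge2$. Then
\[
m(d,k)=\ind X_{d,k}.
\]
More precisely, if there is an odd map $X_{d,k}\to S^{j-1}$, then there are $j$ masses in $\R^d$ with smooth positive densities that no arrangement of at most $k$ hyperplanes bisects.
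\end{theorem}

Thus upper bounds for the bisection problem can be proved by homotopy theory alone. Our first bound applies in all dimensions.

\begin{theorem}\label{th:linear}
Let $d\ge2$ and $k\ge2$. Then
\[
m(d,k)\ \le\ dk-\frac{d-b}{b+1}\,k+2b+2 .
\]
\end{theorem}

Together with the theorem of Hubard and Karasev this gives a dichotomy.

\begin{corollary}
If $d$ is a power of two, then $m(d,k)=dk$ for all $k$. In every other dimension, $\limsup_{k\to\infty}m(d,k)/(dk)<1$.
\end{corollary}

In odd dimensions there is a better bound, which is sharp infinitely often.

\begin{theorem}\label{th:exact}
Let $k\ge2$. Then:
\begin{enumerate}
\item[\rm(i)] $m(d,k)\le(d-1)k+1$ for every odd $d\ge3$;
\item[\rm(ii)] $m(2^t+1,k)=2^tk+1$ for every $t\ge1$.
\end{enumerate}
\end{theorem}

For odd $k$ the lower bound in (ii) is contained in \cite{BDKK}. The case $d=3$, $k=2$ recovers the counterexample of \cite{HS} without a computer.

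\begin{corollary}
For $d=1,2,3,4,5$ and every $k$, the number $m(d,k)$ equals $k$, $2k$, $2k+1$, $4k$, $4k+1$, respectively.
\end{corollary}

We do not determine the index in general, and we do not expect Theorem~\ref{th:linear} to be sharp. In the first remaining dimension our results give $4k+1\le m(6,k)\le\frac{28}5k+10$. It remains open whether $m(d,k)/k\to b$ for every $d$.

\section{The configuration space and the test maps}

From now on $d\ge2$ and $k\ge2$. All maps between spaces are continuous.

\subsection{The configuration space}

Let $S$ be a compact semialgebraic set with a free semialgebraic involution $u\mapsto-u$. Call two $k$-tuples in $S^k$ \emph{equivalent} if their $2k$ entries can be grouped into $k$ pairs $(u,\pm u)$, with an even number of pairs of the form $(u,-u)$. Let $X_k(S)$ be the quotient space. Changing the sign of one entry induces a free involution on it.

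The \emph{support} of an element of $X_k(S)$ is the set of points of $S/\pm$ that occur an odd number of times. It determines the element up to sign. Thus $X_k(S)/\pm$ is the truncated symmetric product of $S/\pm$; see \cite{Ka}.

The equivalence relation is closed and semialgebraic. Hence $X_k(S)$ and $X_k(S)/\pm$ are compact semialgebraic sets \cite{Br}. In particular they can be triangulated, compatibly with finitely many semialgebraic subsets. An odd map $S\to S'$ induces an odd map $X_k(S)\to X_k(S')$. We set
\[
X=X_{d,k}:=X_k(S^d).
\]

\subsection{Colorings}

A tuple $(v_1,\dots,v_k)\in(S^d)^k$ defines the \emph{coloring}
\[
\sigma(y)=\prod_{i=1}^k\sign\langle v_i,y\rangle,\qquad y\in S^d .
\]
It changes sign exactly across the great spheres that belong to its support. So two tuples are equivalent if and only if their colorings agree almost everywhere, and we regard $X$ as a set of functions.

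Since $\sigma(-y)=(-1)^k\sigma(y)$, a coloring is determined by its restriction to an open hemisphere, which we identify with $\R^d$ by central projection. The elements of $X$ are then exactly the chessboard colorings of $\R^d$ by at most $k$ affine hyperplanes. Let $\gamma$ be the mass on $\R^d$ that corresponds to the uniform measure on the hemisphere. We equip $X$ with the metric of $L^1(\gamma)$. The quotient map $(S^d)^k\to X$ is Lipschitz.

\subsection{Test maps}

Let $\nu$ be a finite signed Borel measure on $\R^d$ such that $|\nu|$ vanishes on hyperplanes. By dominated convergence,
\[
\nu(\sigma):=\int\sigma\,d\nu
\]
is a continuous odd function on $X$. We call such functions \emph{linear}, and \emph{positive linear} if $\nu\ge0$. Linear functions separate the points of $X$. A coloring $\sigma$ bisects a mass $\mu$ if and only if $\mu(\sigma)=0$, which proves \eqref{eq:scheme}.

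\begin{lemma}\label{lem:approx}
Let $\nu$ be linear and $\varepsilon>0$. There are finitely many disjoint half-open cubes $Q$ such that, for any choice of masses $\pi_Q$ concentrated on $Q$, the function $\sum_Q\nu(Q)\pi_Q$ differs from $\nu$ by at most $\varepsilon$ on $X$.
\end{lemma}

\begin{proof}
Choose a large cube whose complement has $|\nu|$-measure at most $\varepsilon/2$. By compactness there is an $r>0$ such that the $r$-neighborhood of any hyperplane meets this cube in $|\nu|$-measure at most $\varepsilon/(4k)$. Subdivide into cubes of diameter less than $r$. A coloring is constant on each cube that misses its hyperplanes, and every other cube $Q$ contributes an error of at most $2|\nu|(Q)$.
\end{proof}

\subsection{The parity count}

We need the count of Hubard and Karasev in the following form. Let $W$ be the group of signed permutations of $k$ letters with an even number of sign changes, and put $A:=(S^b)^k/W$. Since $b$ is even, $W$ preserves the orientation. The non-free part has codimension $b\ge2$. So $A$ is a closed oriented pseudomanifold of dimension $bk$. It has a free involution and an odd map $A\to X_{b,k}\subseteq X_{d,k}$.

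\begin{lemma}\label{lem:parity}
Every odd map $A\to S^{bk}$ has odd degree, and
\[
\ind X_{d,k}\ \ge\ bk\ \ge\ \tfrac12(d+1)k .
\]
\end{lemma}

\begin{proof}
Let $w$ be the characteristic class of the double cover $A\to A/\pm$. Choose $q_1,\dots,q_{bk}\in\R^{b+1}$ such that any $b+1$ of them are linearly independent. The zeros in $A/\pm$ of the odd map $\big(\prod_i\langle v_i,q_r\rangle\big)_{r=1}^{bk}$ correspond to the partitions of these points into $k$ sets of size $b$. They lie in the smooth part and are nondegenerate. Their number $(bk)!/(b!^kk!)$ is odd, because $b$ is a power of two \cite{HK}.

Hence $w^{bk}$ is nonzero on the mod $2$ fundamental class of $A/\pm$. So there is no odd map $A\to S^{bk-1}$, and an odd map $A\to S^{bk}$ induces a map $A/\pm\to\RP^{bk}$ of mod $2$ degree one. Both claims follow.
\end{proof}

\section{Realizing odd maps by measures}

In this section $n$ is an integer with
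\begin{equation}\label{eq:range}
2n\ge(d+1)k .
\end{equation}
By Lemma~\ref{lem:parity}, this holds whenever there is an odd map $X\to S^n$. On $\R^n$ we use the maximum norm.

\subsection{Independent zero sets}

We identify $f\in L^\infty(\gamma)$ with the linear function given by the measure $f\gamma$. It is Lipschitz on $X$.

\begin{lemma}\label{lem:indep}
Let $T\colon X\to\R^n$ be odd and Lipschitz. For a dense set of $f\in L^\infty(\gamma)^n$ the following holds: any finitely many zeros of $T+f$, no two of which are equal or opposite, are linearly independent as functions.
\end{lemma}

\begin{proof}
Consider a minimal linear relation $\sum_{i=1}^r\lambda_i\sigma_i=0$ between colorings, no two of which are equal or opposite. Then $r\ge3$ and all $\lambda_i\neq0$. We first count the parameters of such relations. We work on $S^d$, and view the elements of the support $A_i\subset\RP^d$ of $\sigma_i$ both as points and as great spheres.

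The sum has no jump across any great sphere $H$, so $H$ cannot lie in exactly one support. Suppose that it lies in exactly two, $A_i$ and $A_j$. Then $\lambda_i\sigma_i+\lambda_j\sigma_j=0$ near the generic points of $H$, so $\sigma_i\sigma_j$ is constant along $H$. The support of $\sigma_i\sigma_j$ is the symmetric difference of $A_i$ and $A_j$. It does not contain $H$, but it contains some $H'$. Since $\sigma_i\sigma_j$ does not change sign along $H$ at $H\cap H'$, its support contains another element $H''$ with $H\cap H''=H\cap H'$. Thus $H,H',H''$ are three distinct collinear points of $\RP^d$.

Let $p$ points lie in exactly two supports, and $p'$ points in at least three. Then $2p+3p'\le rk$. Choose collinear triples successively, each containing one of the $p$ points that is not in an earlier triple, until all $p$ points are covered. This gives at least $p/3$ triples. List the points triple by triple, with the new point last. That point lies on the line through two earlier points, so it has one parameter instead of $d$. The number of parameters is therefore at most
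\[
d(p+p')-\tfrac{d-1}3\,p\ \le\ \tfrac{2d+1}6\,rk\ \le\ \tfrac{2d+1}4\,(r-1)k\ <\ (r-1)n .
\]

Linear independence is an open condition. So the tuples $(\sigma_1,\dots,\sigma_{r-1})$ that occur in minimal relations are covered by countably many Lipschitz images of compact cubes $P$ with $\dim P<(r-1)n$, each consisting of independent tuples. After subdividing, we may assume that for each $P$ there are $g_1,\dots,g_{r-1}\in L^\infty(\gamma)$ such that the matrix $(g_t(\sigma_i))$ is invertible throughout $P$.

Call $f$ \emph{bad for $P$} if $T+f$ vanishes on all members of some tuple from $P$. This is a closed condition. For fixed $f$, the set of $(c_1,\dots,c_{r-1})\in(\R^n)^{r-1}$ for which $f+\sum c_tg_t$ is bad for $P$ is a Lipschitz image of $P$, and so has measure zero. Hence the bad set is nowhere dense, and Baire's theorem finishes the proof.
\end{proof}

\subsection{Measures on arcs}

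We need a substitute for the moment curve that can be spread over all of $\R^d$.

\begin{lemma}\label{lem:arcs}
For any non-empty open sets $U_1,\dots,U_s\subseteq\R^d$ there are pairwise disjoint embedded arcs $\Gamma_i\subset U_i$ such that every hyperplane meets $\bigcup\Gamma_i$ in at most $d$ points.
\end{lemma}

\begin{proof}
Take polynomial curves $x_i(t)$ of degree at most $d$ with $x_i(0)\in U_i$, and put $\hat x_i=(1,x_i)$. For non-negative integers with $e_1+\dots+e_s=d+1$, consider the determinant of the vectors $\hat x_i^{(h)}(0)$, $0\le h<e_i$. It is a nonzero polynomial in the coefficients of the curves, as Hermite interpolation on the moment curve shows. Choose the curves so that all these determinants are nonzero.

For small $\varepsilon$ the arcs $x_i([0,\varepsilon])$ have the required property. Otherwise, let $\varepsilon\to0$ and apply Rolle's theorem. A limit of unit normal vectors would be orthogonal to $d+1$ linearly independent vectors.
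\end{proof}

Parametrize each such arc by $[0,1]$, and let $\pi_i$ be the image of Lebesgue measure. This is a mass. Along the arcs every $\sigma\in X$ is a step function, with \emph{at most $dk$ jumps in total}. An \emph{arc measure} is a sum $\sum c_i\pi_i$, over some of the arcs, in which $1$ and the weights $c_i$ are linearly independent over $\Q$.

An arc measure takes an integer value only if the coloring has a jump on its arcs. If there is exactly one jump, then its position determines the colors of all the arcs. The next lemma exploits this, and also controls the damage done by additional jumps.

\begin{lemma}\label{lem:decode}
Let $R\ge1$ be an integer and $L:=dkR+1$. Let $K\subset X$ be a compact set such that no non-empty sum of at most $L$ of its elements, with repetitions allowed, is the zero function. Then there is a finite family $\mathcal B$ of open balls with the following property.

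Let $\nu$ be an arc measure with more than $L$ arcs in each ball of $\mathcal B$, and let $J(\sigma)$ be the number of jumps of $\sigma$ on the arcs of $\nu$. Then there is a linear function $\eta$ such that
\begin{enumerate}
\item[\rm(a)] $\eta(\sigma)\ge-J(\sigma)$ for all $\sigma\in X$;
\item[\rm(b)] $\eta(\sigma)\ge2-J(\sigma)-\frac1R$ for all $\sigma\in K$ with $\nu(\sigma)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent between $1$ and $L$ elements of $K$ by tuples in $(S^d)^k$. There is a ball whose closure misses all their hyperplanes and on which their sum is a nonzero constant. The same ball works for nearby tuples. By compactness a finite family $\mathcal B$ works for all tuples.

\smallskip
\emph{Codes.} Let $\nu=\sum c_i\pi_i$. Write $\sigma[i]=\pm1$ for the value of $\sigma$ near the end $t=1$ of the $i$-th arc, and put $c(\sigma):=\sum c_i\sigma[i]$. To a jump from $-\epsilon$ to $\epsilon$ at the parameter $t$ of the $i$-th arc assign the number $u=2\epsilon c_it$. If $u_1,\dots,u_J$ are the numbers of all the jumps, then integration by parts gives
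\begin{equation}\label{eq:loads}
u_1+\dots+u_J=c(\sigma)-\nu(\sigma).
\end{equation}
Define the finite sets
\[
C:=\Big\{c(\sigma)-z:\ \sigma\in K,\ z\in\Z,\ |z|\le\sum|c_i|\Big\},\qquad G:=C\cup\bigcup_i\{\pm2c_i\}.
\]

We claim that a sum of at most $L$ elements of $G$, at least one of them from $C$, is nonzero. Let $\sigma_1,\dots,\sigma_r\in K$ correspond to the summands from $C$. If the sum vanished, rational independence would give $\sigma_1[i]+\dots+\sigma_r[i]=0$ for all but at most $L$ arcs $i$. But $\sigma_1+\dots+\sigma_r$ is a nonzero constant on a ball that contains more than $L$ arcs. This proves the claim.

Choose $\Lambda$ so large that all these sums have absolute value at least $L/\Lambda$, and that $2\Lambda|c_i|\ge1$ for all $i$.

\smallskip
\emph{The decoder.} For $u\in\R$ put
\begin{gather*}
\rho(u):=\min\big\{r+\Lambda\,|u-g_1-\dots-g_r|\ :\ r\ge0,\ g_1,\dots,g_r\in G\big\},\\
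p(u):=\max\{0,\,1-\rho(u)/R\},\qquad h(u):=p(u)-p(-u).
\end{gather*}
The function $\rho$ is subadditive and Lipschitz, and $\rho(\pm2c_i)=1$. Hence $h$ is odd and Lipschitz, $|h|\le1$, and $h(0)=h(2c_i)=0$. So $h_i(t):=h(2c_it)$ vanishes at both ends of $[0,1]$. Integrating by parts again, we get
\[
\eta(\sigma):=h(u_1)+\dots+h(u_J)=-\frac12\sum_i\int_0^1\sigma|_{\Gamma_i}(t)\,h_i'(t)\,dt .
\]
Thus $\eta$ is linear, and (a) holds.

\smallskip
\emph{Proof of} (b). By \eqref{eq:loads}, $u_1+\dots+u_J=c$ for some $c\in C$. In particular $1\le J\le dk$. Suppose that $\rho(-u_i)<R$ for all $i$. Then $c+\sum(-u_i)=0$ yields a sum of at most $L$ elements of $G$, including $c$, whose absolute value is less than $L/\Lambda$. This contradicts the choice of $\Lambda$.

So we may assume $p(-u_1)=0$. Since $u_1=c+\sum_{i\ge2}(-u_i)$, subadditivity gives
\[
p(u_1)\ \ge\ 1-\frac1R-\sum_{i\ge2}\big(1-p(-u_i)\big).
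\]
(If some $p(-u_i)$ with $i\ge2$ is zero, the right-hand side is negative.) Therefore
\[
\eta(\sigma)\ \ge\ p(u_1)-\sum_{i\ge2}p(-u_i)\ \ge\ 2-J-\frac1R .\qedhere
\]
\end{proof}

\subsection{Separation on a zero set}

\begin{proposition}\label{prop:separate}
Let $T=(T_1,\dots,T_n)\colon X\to\R^n$ be odd, let $K\subset X$ be compact with $K\cap(-K)=\emptyset$, and let $\varepsilon>0$. Then there are an odd map $T'$ with $|T'-T|<\varepsilon$ and a linear function $\eta$ such that
\[
\eta(\sigma)>0\qquad\text{for all }\sigma\in K\text{ with }T'(\sigma)=0 .
\]
Moreover, $T_i'$ is linear, or positive linear, whenever $T_i$ is.
\end{proposition}

\begin{proof}
{\bf(1)} By Lemma~\ref{lem:approx} we may assume that each linear $T_i$ has a bounded density with respect to $\gamma$. If $T_i$ is positive linear, we also add a small multiple of $\gamma$, so that small perturbations in $L^\infty(\gamma)$ preserve positivity. We approximate the other $T_i$ by odd Lipschitz functions.

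After a further small perturbation, the zero set of $T$ has the property in Lemma~\ref{lem:indep}. No two elements of $K$ are opposite, so no non-empty sum of elements of $K\cap T^{-1}(0)$ vanishes. Put $R:=n+1$ and $L:=dkR+1$. By compactness, for all sufficiently small $\delta>0$ the set
\[
K':=\{\sigma\in K:|T(\sigma)|\le2\delta\}
\]
satisfies the hypothesis of Lemma~\ref{lem:decode}. Fix such a $\delta<1$, small compared with $\varepsilon$, and the resulting family $\mathcal B$.

\smallskip
{\bf(2)} To each $i$ we attach a finite tuple $\nu_i$ of linear functions. If $T_i$ is linear, then $\nu_i:=T_i$. Otherwise, since linear functions separate points and can be rescaled, we can choose $\nu_i\colon X\to\R^{s_i}$ such that
\[
|\nu_i(\sigma)-\nu_i(\sigma')|\le3\quad\Longrightarrow\quad|T_i(\sigma)-T_i(\sigma')|<\delta .
\]
Now replace every component of every $\nu_i$ by an arc measure at distance less than $\delta$ on $X$. To do so, place one arc in each cube given by Lemma~\ref{lem:approx}. Add $L+1$ arcs of weight zero in each ball of $\mathcal B$. Then perturb all weights slightly, making them positive if the function is positive linear. Different components get different arcs, and all arcs are chosen simultaneously by Lemma~\ref{lem:arcs}. We keep the notation $\nu_i$ for the result.

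\smallskip
{\bf(3)} If $T_i$ is linear, put $T_i':=\nu_i$. Otherwise let $\mathcal G\subset\R^{s_i}$ be the set of points with at least one integer coordinate, and put
\[
T_i^\circ:=\sign(T_i)\cdot\max\{0,|T_i|-\delta\}.
\]
The components of $\R^{s_i}\setminus\mathcal G$ are open unit cubes $Q$, and $Q\ne-Q$. On $\nu_i^{-1}(Q)$ any two values of $T_i$ differ by less than $\delta$. So there are signs $\epsilon_Q$ with $\epsilon_{-Q}=-\epsilon_Q$ and $\epsilon_QT_i^\circ\ge0$ on $\nu_i^{-1}(Q)$. Define
\[
T_i':=T_i^\circ+\delta\,\epsilon_Q\dist(\nu_i,\mathcal G)\quad\text{on }\nu_i^{-1}(Q),\qquad T_i':=T_i^\circ\quad\text{on }\nu_i^{-1}(\mathcal G).
\]
In both cases $T_i'$ is continuous and odd, and $|T_i'-T_i|\le2\delta$. Moreover, $T_i'(\sigma)=0$ implies that some component of $\nu_i(\sigma)$ is an integer.

\smallskip
{\bf(4)} Apply Lemma~\ref{lem:decode}, with the set $K'$, to each of the arc measures, and let $\eta$ be the sum of the resulting functions. Let $\sigma\in K$ with $T'(\sigma)=0$. Then $\sigma\in K'$. Estimate (b) applies to at least $n$ of the arc measures, and (a) applies to the others. There are at most $dk$ jumps in total, so by \eqref{eq:range}
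\[
\eta(\sigma)\ \ge\ n\Big(2-\frac1R\Big)-dk\ >\ 2n-1-dk\ >\ 0 .\qedhere
\]
\end{proof}

\subsection{A positive coordinate}

Proposition~\ref{prop:separate} produces signed measures. To obtain masses without using an extra coordinate, we need one positive coordinate at the start. The proof is a desuspension argument in the spirit of Conner and Floyd \cite{CF}.

\begin{lemma}\label{lem:positive}
If there is an odd map $s\colon X\to S^n$, then there is an odd map $X\to\R^{n+1}\setminus\{0\}$ whose first coordinate is positive linear.
\end{lemma}

\begin{proof}
Let $\Sigma\subset L^1[0,1]$ be the set of step functions with values $\pm1$ and at most $d$ jumps. Every $f\in\Sigma$ is the sign of a polynomial $q$ of degree at most $d$. We have $\int fq>0$, and $\int fq>\int f'q$ for all other $f'\in\Sigma$. Hence the moments of orders $0,\dots,d$ embed $\Sigma$ as a compact semialgebraic subset of $\R^{d+1}\setminus\{0\}$. Normalizing them gives an odd map $\Sigma\to S^d$. Restricting the sign of an affine function to the arc $(t,t^2,\dots,t^d)$, $0\le t\le1$, gives an odd map $S^d\to\Sigma$. With $X':=X_k(\Sigma)$ we obtain odd maps
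\[
X\xrightarrow{\ r\ }X'\xrightarrow{\ g\ }X .
\]

For $z\in X'$ let $f_z$ be the product of its $k$ entries, and put $\mu(z):=\int_0^1f_z$. The function $\mu\circ r$ is positive linear. Let $Z:=\mu^{-1}(0)$ and $V:=\mu^{-1}(1)$. For each fixed order pattern of the jumps, $\mu$ is an affine function of their positions. It is non-constant if there are $dk$ distinct jumps. On $V$, every jump is shared by at least two entries. By \eqref{eq:range} it follows that
\[
\dim Z\le dk-1\le2n-3,\qquad\dim V\le\tfrac12dk\le n-1 .
\]

For $z\in Z$ and $t\in[-1,1]$, the function $\varphi(x)=\int_0^x(1+tf_z)$ is a non-decreasing surjection of $[0,1]$. Move every jump of every entry of $z$ from $x$ to $\varphi(x)$. This defines a map $\Phi\colon Z\times[-1,1]\to X'$ with
\[
\Phi(-z,-t)=-\Phi(z,t),\qquad\mu(\Phi(z,t))=\int_0^1f_z\,(1+tf_z)=t .
\]
The restriction of $s\circ g\circ\Phi$ to $t=1$ factors through $V$, so it is homotopic to the constant map to the north pole. Append such a homotopy at $t=1$, and its antipodal image at $t=-1$.

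We obtain an equivariant map from $Z$ to the space $\Omega$ of paths in $S^n$ from the south pole to the north pole, with the involution $\omega(t)\mapsto-\omega(-t)$. The meridians form an invariant subspace $S^{n-1}\subset\Omega$ with the antipodal action. By the Freudenthal theorem the pair $(\Omega,S^{n-1})$ is $(2n-3)$-connected. Since $Z$ is a free complex of dimension at most $2n-3$, the map can be deformed, one orbit of cells at a time, to an odd map $Z\to S^{n-1}$.

Extend this map to $X'\to\R^n$, and let $\psi$ be the odd part of the extension. Then $(\mu,\psi)\circ r$ has no zeros.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:complete}}

By \eqref{eq:scheme} it suffices to prove the second statement. Let $X\to S^n$ be odd, where $n=j-1$. Then \eqref{eq:range} holds. By Lemma~\ref{lem:positive} there is an odd map $s=(s_1,\dots,s_j)$ without zeros such that $s_1$ is positive linear.

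Suppose that $s_1,\dots,s_{i-1}$ are linear, where $2\le i\le j$. Put $\varepsilon:=\min|s|>0$. Apply Proposition~\ref{prop:separate} to the map $T$ formed by all coordinates except $s_i$, and to $K:=\{s_i\ge\varepsilon\}$. If $T'(\sigma)=0$, then $|T(\sigma)|<\varepsilon$, and so $\sigma\in K\cup(-K)$. Hence $\eta(\sigma)\ne0$. Replacing $T$ by $T'$ and $s_i$ by $\eta$, we get an odd map without zeros whose first $i$ coordinates are linear. The first one is still positive linear.

By induction there are linear functions $\nu_1,\dots,\nu_j$ without a common zero, with $\nu_1\ge0$. Having no common zero is an open condition. By Lemma~\ref{lem:approx} we may therefore assume that all $\nu_i$ have smooth compactly supported densities, and we may then add a small Gaussian to $\nu_1$. For large $C$ the measures
\[
\nu_1,\quad\nu_2+C\nu_1,\quad\dots,\quad\nu_j+C\nu_1
\]
have smooth positive densities and no common zero on $X$. After normalization they are the required masses.\qed

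\subsection{Proof of Theorem~\ref{th:linear}}

By Theorem~\ref{th:complete} we have to bound $\ind X$. Playing the Adams filtration of an Euler class against a vanishing line is a method used by Stolz \cite{St} to determine the level of projective spaces. Here the filtration comes from the strata of $X$.

\subsubsection{The strata}

Let $w\in H^1(X/\pm;\F_2)$ be the characteristic class of the double cover. Filtering by the size of the support gives invariant subcomplexes
\[
\emptyset=Y_0\subset Y_1\subset\dots\subset Y_p=X,\qquad p=\lfloor k/2\rfloor+1 .
\]
Each $(Y_{i+1}\setminus Y_i)/\pm$ is an unordered configuration space $B$ of distinct points in $\RP^d$.

\begin{lemma}\label{lem:strata}
Multiplication by $w^{2b}$ is zero on $H^*(Y_{i+1}/\pm,\,Y_i/\pm;\F_2)$.
\end{lemma}

\begin{proof}
This group is the compactly supported cohomology of $B$, which is a module over $H^*(B;\F_2)$. So it suffices to show that $w^{2b}|_B=0$. This is clear for the empty configuration.

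Otherwise let $\widetilde B\to B$ be the finite covering by configurations with one marked point. Let $x\in H^1(\widetilde B;\F_2)$ be the pullback of the generator of $H^1(\RP^d;\F_2)$ along the marked point. The line bundle of our double cover is the tensor product of the tautological lines at the points of the configuration. Hence $w|_B$ is the transfer $\tr(x)$. Steenrod squares commute with the transfer, and $2b$ is a power of two larger than $d$. Therefore
\[
w^{2b}|_B=Sq^b\cdots Sq^2Sq^1\tr(x)=\tr(x^{2b})=0 .\qedhere
\]
\end{proof}

\subsubsection{The stable Euler class}

Let $(Y,Y')$ be a pair of finite free $\Z/2$-complexes, and let $E$ be a spectrum with a $\Z/2$-action. We write $\Gamma(Y,Y';E)$ for the spectrum of equivariant maps $Y\to E$ that are trivial on $Y'$. It is built from one copy of $\Sigma^{-i}E$ for each orbit of $i$-cells of the pair.

Let $\alpha$ be the sign representation, let $a\colon S^0\to S^\alpha$ be the inclusion, and put $\Gamma_N(Y,Y'):=\Gamma(Y,Y';S^{N\alpha})$. The Thom isomorphism gives
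\[
H_{N-i}(\Gamma_N(Y,Y');\F_2)\cong H^i(Y/\pm,Y'/\pm;\F_2).
\]
Under it, the map $a\colon\Gamma_N\to\Gamma_{N+1}$ induces multiplication by $w$. The class $a^N\in\pi_0\Gamma_N(X)$ is the stable cohomotopy Euler class. We use two classical facts.
\begin{enumerate}
\item[(E)] If $a^{N+1}=0$ and $\dim X<2N$, then there is an odd map $X\to S^N$ \cite[Part II, Sec.\,4]{CJ}.
\item[(V)] Let $M$ be a module over the mod $2$ Steenrod algebra $\mathcal A$ that is zero in negative degrees and free over the exterior algebra on $Sq^1$. Then $\operatorname{Ext}_{\mathcal A}^{s,t}(M,\F_2)=0$ for $t-s<2s-2$ \cite[Thm.\,2.1]{Ad}.
\end{enumerate}

\begin{lemma}\label{lem:filtration}
For $t\ge p$, the class $a^{2bt}\in\pi_0\Gamma_{2bt}(X)$ has mod $2$ Adams filtration at least $t-p+1$.
\end{lemma}

\begin{proof}
Let $H$ be the mod $2$ Eilenberg--Mac Lane spectrum, and let $I$ be the fiber of the unit $S^0\to H$. The spectra $F_N^i:=\Gamma_N(X,Y_i)$ form a decreasing filtration of $\Gamma_N(X)$. We have $F_N^i=0$ for $i\ge p$, and $F_N^i/F_N^{i+1}=\Gamma_N(Y_{i+1},Y_i)$. Take the smash product of this filtration with the Adams tower:
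\[
G_N^r:=\operatorname*{hocolim}_{i+s\ge r}\ I^{\wedge s}\wedge F_N^i .
\]
Then $G_N^0=\Gamma_N(X)$ and
\[
G_N^r/G_N^{r+1}\simeq\bigvee_{i+s=r}H\wedge I^{\wedge s}\wedge\Gamma_N(Y_{i+1},Y_i).
\]

Multiplication by $a^{2b}$ is a filtered map $G_N^\bullet\to G_{N+2b}^\bullet$. By Lemma~\ref{lem:strata}, it induces zero on the homotopy groups of $H\wedge\Gamma_N(Y_{i+1},Y_i)$. A map of $H$-modules with this property is null. So the map is null on all filtration quotients, and $a^{2b}\colon G_N^r\to G_{N+2b}^r$ lifts to $G_{N+2b}^{r+1}$.

Starting from $1\in\pi_0G_0^0$, we conclude that $a^{2bt}$ lifts to $G_{2bt}^t$. Every nonzero term of this colimit has $i\le p-1$, and hence $s\ge t-p+1$. Thus $G^t_{2bt}\to\Gamma_{2bt}(X)$ factors through $I^{\wedge(t-p+1)}\wedge\Gamma_{2bt}(X)$.
\end{proof}

\subsubsection{The vanishing line}

Let $\tau\colon S^0\to(\Z/2)_+\to S^0$ be the equivariant transfer followed by the projection, and let $E$ be its cofiber. The underlying map of $\tau$ has degree two. The composite $(\Z/2)_+\to S^0\to S^\alpha$ is null, so $a$ factors equivariantly as $S^0\to E\to S^\alpha$. Hence multiplication by $a$ factors as
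\[
\Gamma_N(X)\longrightarrow\Theta_N:=\Gamma(X;S^{N\alpha}\wedge E)\longrightarrow\Gamma_{N+1}(X).
\]

The spectrum $\Theta_N$ is built from finitely many mod $2$ Moore spectra, with cells in dimensions at least $N-dk$. Its homotopy groups are finite $2$-groups, so its Adams spectral sequence converges to them. As an equivariant map of $H\Z$-modules, $H\Z\wedge\tau$ is determined by its class in $H^0(B\Z/2;\Z)$, so it is multiplication by $2$. Consequently $H_*(\Theta_N;\Z)\cong H_*(\Gamma_N(X);\F_2)$ is annihilated by $2$. This means that $H^*(\Theta_N;\F_2)$ is free over the exterior algebra on $Sq^1$. By (V), an element of $\pi_0\Theta_N$ of Adams filtration at least $s$ is zero if $dk-N<2s-2$.

Now take
\[
t:=\Big\lfloor\frac{(d+1)k+2}{2b+2}\Big\rfloor+1,\qquad N:=2bt,\qquad s:=t-p+1\ge t-\frac k2 .
\]
Then $t>k/2$, so $t\ge p$. By the choice of $t$,
\[
dk-N<2t-k-2\le2s-2 .
\]
By Lemma~\ref{lem:filtration}, the image of $a^N$ in $\pi_0\Theta_N$ is zero. Hence $a^{N+1}=0$. Since $2N>2bk>dk$, fact (E) applies and gives
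\[
\ind X\ \le\ N\ \le\ \frac{b\,((d+1)k+2)}{b+1}+2b\ \le\ dk-\frac{d-b}{b+1}\,k+2b+2 .
\]
This concludes the proof of Theorem~\ref{th:linear}.\qed

\subsection{Proof of Theorem~\ref{th:exact}}

\subsubsection{The upper bound}

Let $d=2c+1$ with $c\ge1$. We use multiplication of complex polynomials, as in Hopf's embeddings of projective spaces \cite{Ho} and in Frick's construction for two hyperplanes \cite{Fr}. This product is not compatible with the cancellation of repeated hyperplanes, so we first replace $X$ by a homotopy equivalent space.

Write $\ell_v=\langle v,\cdot\rangle$. Identify the real vector space of linear forms on $\R^{d+1}$ with the space of complex polynomials in $z$ of degree at most $c$. This extends to a homomorphism of real algebras
\[
\Pi\colon\R[y_0,\dots,y_d]\longrightarrow\C[z].
\]
It maps the quadratic forms onto the polynomials of degree at most $2c$. Among these the squares are nowhere dense. So there is a positive definite quadratic form $q$ such that $\Pi(q)$ is not a square in $\C[z]$. For $u\in S^d$ and $t\in[0,1]$ put
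\[
q_{u,t}:=(1-t)\,\ell_u^2+t\,q .
\]
Then $\Pi(q_{u,t})\ne0$. For $t>0$ the form $q_{u,t}$ is positive definite, and hence irreducible. Since $q$ has rank greater than two, two of these forms are proportional only if they are equal. Together they form a cone over $\RP^d$ with apex $q$.

Let $\widehat X$ be the compact semialgebraic set of all polynomials
\[
\pm\,\ell_{v_1}\cdots\ell_{v_{k-2s}}\;q_{u_1,t_1}\cdots q_{u_s,t_s},\qquad0\le2s\le k,
\]
where the $v_i$ and $u_i$ are unit vectors. Taking the sign gives an odd surjection $\widehat X\to X$. By unique factorization, the fiber over a coloring whose support has $k-2s$ elements is the $s$-th symmetric product of the cone. This is a contractible polyhedron.

A surjection of connected compact polyhedra whose fibers are contractible polyhedra is a homotopy equivalence, by Smale's theorem \cite{Sm}. This applies to $\widehat X/\pm\to X/\pm$. A homotopy inverse lifts to an odd map $X\to\widehat X$.

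Since $\C[z]$ has no zero divisors, $\Pi$ maps $\widehat X$ oddly to the nonzero polynomials of degree at most $ck$. Hence $\ind X\le2ck+1=(d-1)k+1$, and (i) follows from Theorem~\ref{th:complete}.

\subsubsection{The lower bound}

Let $d=b+1$ with $b=2^t\ge2$. Suppose that there is an odd map $X_{b+1,k}\to S^{bk}$, and consider the composite
\[
(S^b)^k\longrightarrow A\longrightarrow X_{b+1,k}\longrightarrow S^{bk}.
\]
By Lemma~\ref{lem:parity}, its degree is an odd multiple of $|W|=2^{k-1}k!$, and so it is nonzero. On the other hand, the composite factors through the inclusion $(S^b)^k\subset(S^{b+1})^k$, which is null-homotopic. This is a contradiction.

Thus $m(b+1,k)\ge bk+1$ by \eqref{eq:scheme}. Together with (i) this proves (ii).\qed

\end{document}
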